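\documentclass{amsart}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[On the $Q$-polynomial obstruction]
{On the $Q$-polynomial obstruction for quasi-alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qazaqzeh and Chbili stated that $\deg Q_L<\det(L)$ for every
quasi-alternating link $L$. Their proof, the only one we know, rests on a
lemma that bounds $\deg Q_L$ in terms of the two smoothings of a crossing.
We show that this lemma is false, and that no bound in terms of the
$Q$-polynomials and determinants of the smoothings holds for all links. We
give a short proof of the inequality for a class that contains all non-split
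alternating links and all quasi-alternating Montesinos links. We do not prove
the statement at full strength, nor do we disprove it. To our knowledge it is
open.
\end{abstract}

\maketitle

\section{Introduction}

Quasi-alternating links arose in the work of Ozsv\'ath and Szab\'o \cite{OS}
on branched double covers. They include the non-split alternating links, and
they are built up one crossing at a time. Given a crossing $c$ in a diagram of
$L$, write $L_0$ and $L_\infty$ for the two smoothings at $c$, and $L_-$ for
the link obtained by switching $c$.

\begin{defn}
Call $c$ \emph{additive} if $\det(L)=\det(L_0)+\det(L_\infty)$. The class
$\mathcal Q$ of \emph{quasi-alternating links} is generated from the unknot by
the following rule: if $L$ has an additive crossing with
$L_0,L_\infty\in\mathcal Q$, then $L\in\mathcal Q$.
\end{defn}

Membership of $\mathcal Q$ is usually ruled out by a necessary condition. For
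example, if $L\in\mathcal Q$, then:
\begin{enumerate}
\item the branched double cover of $L$ is an $L$-space \cite{OS};
\item the reduced Khovanov homology and the mod $2$ knot Floer homology of $L$
are thin \cite{MO};
\item if $\det(L)\le7$, then $L$ is a two-bridge link or a connected sum of
two-bridge links \cite[Theorem 1.1]{LS}.
\end{enumerate}

Qazaqzeh and Chbili \cite[Theorem 1.2]{QC} added to this list the condition
\begin{equation}\label{goal}
\deg Q_L<\det(L),
\end{equation}
where $Q_L$ is the Brandt--Lickorish--Millett--Ho polynomial. They deduce it
by induction from \cite[Lemma 2.2]{QC}, which asserts that
\begin{equation}\label{step}
\deg Q_L\le\max\{\deg Q_{L_0},\deg Q_{L_\infty}\}+1
\end{equation}
at every crossing of every link. (Our numbering follows the arXiv version.)
Teragaito's refinement of \eqref{goal} in \cite{T} uses the same lemma.

Our aim was to simplify the proof of \eqref{goal} for all of $\mathcal Q$, and
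we have not achieved it. The existing proof turns out to be invalid, because
\eqref{step} is false.

\begin{thm}\label{counter}
For every $k\ge1$ there is a knot $L$ with an additive crossing such that
\begin{enumerate}
\item $L_\infty$ is the unknot;
\item $L_0$ has the same $Q$-polynomial as the torus link $T(2,6)$, so that
$\deg Q_{L_0}=5$ and $\det(L_0)=6$;
\item $\det(L)=7$ and $\deg Q_L=8k+5$.
\end{enumerate}
\end{thm}

Here both smoothings satisfy \eqref{goal} and the determinants add, yet $L$
violates \eqref{goal} by as much as we please. So an inductive proof of
\eqref{goal} must use more about the smoothings than their $Q$-polynomials and
determinants. These knots are not quasi-alternating (Remark \ref{status}), so
they do not refute the statement of \cite[Theorem 1.2]{QC}.

The best we can prove in the positive direction is the following. Algebraic
tangles are meant in Conway's sense, which is recalled in Section 2.

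\begin{thm}\label{main}
Let $\mathcal Q^*\subseteq\mathcal Q$ be the class generated from the non-split
alternating links by the following rule: $L\in\mathcal Q^*$ if $L$ has an
additive crossing $c$ with $L_0,L_\infty\in\mathcal Q^*$ and either
\begin{enumerate}
\item[(a)] the tangle outside $c$ is algebraic, or
\item[(b)] $L_-\in\mathcal Q^*$.
\end{enumerate}
Then $\deg Q_L<\det(L)$ for every $L\in\mathcal Q^*$.
\end{thm}

As applications, we show that \eqref{goal} persists under the twisting
construction of Champanerkar and Kofman \cite{CK} performed within
$\mathcal Q^*$, and that it holds for every quasi-alternating Montesinos link.
Theorem \ref{counter} is proved in the appendix by a hand computation with
closed $3$-braids.

\section{Proof and Applications}

The invariant $Q_L\in\mathbb Z[x^{\pm1}]$ of unoriented links \cite{BLM} takes
the value $1$ on the unknot and satisfies
\begin{equation}\label{skein}
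Q_L+Q_{L_-}=x(Q_{L_0}+Q_{L_\infty}).
\end{equation}
By $\deg$ we mean the highest exponent of $x$, with $\deg0=-\infty$. We use the
following published facts.

\begin{prop}\label{facts}
\begin{enumerate}
\item \cite{BLM} $Q$ is unchanged by mirror image and multiplicative under
connected sum, and $Q_L(2)=\det(L)^2$.
\item \cite{Ki} If $L$ has a connected diagram with $n\ge1$ crossings, then
$\deg Q_L\le n-1$. Equality holds if the diagram is prime and alternating.
\item \cite{Cr} If $L$ has a connected reduced alternating diagram with $n$
crossings, then $n\le\det(L)$.
\end{enumerate}
\end{prop}

Consider unoriented, unframed tangles with $n$ ends at the top and $n$ at the
bottom, up to isotopy. Their $\mathbb Q[x^{\pm1}]$-linear combinations, modulo
the local relation \eqref{skein}, form an algebra $\mathcal A_n$ under
stacking. Let $\langle T\rangle$ be the $Q$-polynomial of the braid closure of
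$T$, extended linearly. Put
\[
\mu=2x^{-1}-1,\qquad \lambda=1-\mu^2=4(x-1)x^{-2}.
\]
Applying \eqref{skein} at a kink shows that a split trivial circle contributes
a factor $\mu$.

In $\mathcal A_2$, let $\sigma$ be a crossing, let $e$ be the tangle made of a
cup and a cap, and let $u=\sigma-\sigma^{-1}$. We have
$\sigma+\sigma^{-1}=x(1+e)$ and $\sigma e=e\sigma=e$. Therefore
\[
2\sigma=x(1+e)+u,\quad e^2=\mu e,\quad eu=ue=0,\quad u^2=(x^2-4)+x(x+2)e .
\]
The quarter-turn $r$ exchanges $1$ with $e$ and sends $u$ to $-u$. The mirror
image $T\mapsto\overline T$ fixes $1$ and $e$ and sends $u$ to $-u$.

A tangle is \emph{algebraic} if it is built from $1$ and $\sigma^{\pm1}$ by
stacking and quarter-turns. It is \emph{rational} if it is built from $1$ by
quarter-turns and stacking with $\sigma^{\pm1}$ \cite{Co}. By the formulas
above, every algebraic tangle lies in the commutative subalgebra of elements
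\[
T=a+be+cu .
\]
For such an element,
\begin{equation}\label{coords}
\langle T\rangle=\mu a+b,\qquad \langle Te\rangle=a+\mu b,\qquad
\langle Tu\rangle=4(x+2)(x-1)x^{-1}c .
\end{equation}
In particular $T$ determines $a$, $b$ and $c$. Define
\[
B(T)=a+\mu b,\qquad E(T)=a^2-(x^2-4)c^2,\qquad F(T)=B(T)^2-\lambda E(T).
\]
Note that $B(T)$ is the $Q$-polynomial of the plat closure of $T$. We need
three properties of these quantities.
\begin{itemize}
\item $B$ and $E$ are multiplicative. Indeed $Te=B(T)e$, and the coefficients
of $1$ and $u$ in $TT'$ are $aa'+(x^2-4)cc'$ and $ac'+a'c$.
\item $F(\sigma^{\pm1}T)=F(T)$, since $B(\sigma^{\pm1})=E(\sigma^{\pm1})=1$.
\item $F(r(T))=F(T)$, since $F=\mu^2(a^2+b^2)+2\mu ab+\lambda(x^2-4)c^2$.
\end{itemize}
As $F(1)=\mu^2$, it follows that
\begin{equation}\label{rational}
\lambda E(R)=B(R)^2-\mu^2\quad\text{for every rational tangle }R.
\end{equation}

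Below, an inequality between Laurent polynomials means that it holds for all
large real $x$. For instance, $0<\lambda\le\frac14$. The next lemma takes the
place of \cite[Lemma 2.2]{QC}.

\begin{lemm}\label{key}
Inequality \eqref{step} holds at any crossing whose outside tangle is
algebraic.
\end{lemm}

\begin{proof}
We first show that $E(T)\ge0$ for every algebraic tangle $T$. Let $\mathcal C$
consist of the scalar multiples of rational tangles, together with the elements
that satisfy $F\le0$. It contains $1$ and $\sigma^{\pm1}$, and it is closed
under $r$. Call $T$ \emph{wide} if $2\lambda E(T)\ge B(T)^2$.

An element with $F\le0$ is wide. So is a rational tangle $R$ other than $e$ and
the powers of $\sigma$. Indeed, the plat closure of $R$ is then a two-bridge
link of determinant at least $2$. Hence $\deg B(R)\ge1$ by Proposition
\ref{facts}(2), and \eqref{rational} applies. Thus each element of $\mathcal C$
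is a multiple of $e$, a multiple of some $\sigma^n$, or wide. In all three
cases $E\ge0$.

It remains to check that $\mathcal C$ is closed under products. If one factor
is a multiple of $e$, so is the product. Multiplication by a multiple of
$\sigma^n$ preserves $\mathcal C$. If $T$ and $T'$ are both wide, then
\[
\lambda E(TT')\ge\frac{B(T)^2B(T')^2}{4\lambda}\ge B(TT')^2,
\]
so $F(TT')\le0$. Hence $\mathcal C$ contains every algebraic tangle.

Now let $L$ be the closure of $T\sigma^{\pm1}$, with $T=a+be+cu$ algebraic. Let
$m$ be the larger of the degrees of $Q_{L_0}=\langle T\rangle$ and
$Q_{L_\infty}=\langle Te\rangle$. By \eqref{coords} we have
$\lambda a=Q_{L_\infty}-\mu Q_{L_0}$, so $\deg a\le m+1$. Since $E(T)\ge0$, we
get $\deg c\le\deg a-1\le m$. Finally,
\[
2Q_L=x(Q_{L_0}+Q_{L_\infty})\pm4(x+2)(x-1)x^{-1}c ,
\]
and the right side has degree at most $m+1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
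We argue by induction on the construction of $\mathcal Q^*$. The unknot
satisfies \eqref{goal}. The other non-split alternating links satisfy it by
Proposition \ref{facts}(2) and (3).

Suppose that $L$ is obtained by the rule. Put $d_0=\det(L_0)$ and
$d_\infty=\det(L_\infty)$. Both are positive and their sum is $\det(L)$. By
induction, $Q_{L_0}$ and $Q_{L_\infty}$ have degree at most $\det(L)-2$. In
case (a), Lemma \ref{key} finishes the proof. In case (b), setting $x=2$ in
\eqref{skein} gives $\det(L_-)=|d_0-d_\infty|$. So $\deg Q_{L_-}<\det(L)$ by
induction, and \eqref{skein} gives $\deg Q_L<\det(L)$.
\end{proof}

We now show that two standard constructions of quasi-alternating links stay
inside $\mathcal Q^*$. The first is due to Champanerkar and Kofman \cite{CK}.

\begin{coro}\label{twist}
Let $L$ be the closure of $T\sigma$, where $T$ is any tangle. Suppose that the
crossing $\sigma$ is additive and that $L,L_0,L_\infty\in\mathcal Q^*$. If
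$\sigma$ is replaced by a rational tangle of positive fraction, the resulting
link lies in $\mathcal Q^*$, and so it satisfies \eqref{goal}.
\end{coro}

\begin{proof}
Let $L'$ be the closure of $T\sigma^2$. At either crossing of $\sigma^2$, the
smoothings are $L$ and $L_\infty$, and the switched link is $L_0$. Setting
$x=2$ in \eqref{skein} gives
\[
\det(L')^2=2(d_0+d_\infty)^2+2d_\infty^2-d_0^2=(d_0+2d_\infty)^2 .
\]
Thus both crossings are additive, and $L'\in\mathcal Q^*$ by (b). The same
argument, with $L_0$ and $L_\infty$ exchanged, applies when the crossing is
doubled in the perpendicular direction. The hypotheses hold again at the new
crossings, and repeated doubling produces every rational tangle of positive
fraction.
\end{proof}

Let $M(f_1,\dots,f_p)$ be the closure of the product of the rational tangles
with fractions $f_1,\dots,f_p\in\mathbb Q$, where $\sigma^n$ has fraction $n$.
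If $q_i>0$ is the denominator of $f_i$, this Montesinos link has determinant
$q_1\cdots q_p\,|f_1+\dots+f_p|$. Issa \cite{I} proved that a quasi-alternating
Montesinos link is either alternating or, up to mirror image, of the form
$M(g_1,\dots,g_p,-1)$, where all $g_l\in(0,1)$ and $g_i+g_j>1$ for some
$i\ne j$.

\begin{coro}
Every quasi-alternating Montesinos link satisfies \eqref{goal}.
\end{coro}

\begin{proof}
We follow the construction of these links in \cite{CK,CO}. It suffices to treat
$M(g_1,\dots,g_p,-1)$ as above. Absorb the entry $-1$ into $g_i$ by flypes. The
link $M(g_i-1,g_j)$ is trivial or two-bridge, with nonzero determinant, so it
lies in $\mathcal Q^*$. Its entries have positive sum. We insert the remaining
entries one at a time, each at its place in the cyclic order.

Suppose that $M=M(f_1,\dots,f_m)\in\mathcal Q^*$ and $f_1+\dots+f_m>0$.
Consider the last crossing of $M(f_1,\dots,f_m,1)$. Its outside tangle is
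algebraic. One smoothing is $M$. The other is the connected sum of the plat
closures of the $m$ rational tangles, which is non-split alternating with
determinant $q_1\cdots q_m$. The determinant formula shows that the crossing is
additive, so $M(f_1,\dots,f_m,1)\in\mathcal Q^*$ by (a). By Corollary
\ref{twist}, the entry $1$ may be replaced by any positive fraction.
\end{proof}

\begin{rem}
The proof of \eqref{step} in \cite{QC} is an induction on the number of
crossing changes needed to unlink a diagram. It applies the inductive
hypothesis to $L_-$, and so assumes that switching $c$ lowers this number. Some
crossing has that property, but the prescribed crossing $c$ need not.
\end{rem}

\begin{rem}\label{status}
The theorem of Lidman and Sivek quoted in the introduction is proved by Dehn
surgery. It shows that quasi-alternating links of determinant at most $7$ are
alternating, so they satisfy \eqref{goal}. Hence the knots of Theorem
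\ref{counter} are not quasi-alternating, and neither are the links of
determinant at most $7$ in the tables of \cite{QC}. By Proposition
\ref{facts}(2), inequality \eqref{goal} for all of $\mathcal Q$ would follow
from the conjecture of Qazaqzeh, Qublan and Jaradat \cite{QQJ} that the
determinant of a quasi-alternating link is at least its crossing number. They
verified that conjecture for several families of Montesinos links.
\end{rem}

A positive answer to either question below would establish \eqref{goal} in
full.

\begin{ques}
Is $\mathcal Q^*=\mathcal Q$?
\end{ques}

\begin{ques}
Does \eqref{step} hold whenever both smoothings are quasi-alternating?
\end{ques}

\section{Appendix: Proof of Theorem \ref{counter} by closed $3$-braids}

Let $\sigma_i$ and $e_i$, for $i=1,2$, be the copies of $\sigma$ and $e$ on
strands $i$ and $i+1$ in $\mathcal A_3$. The full twist
\[
h=(\sigma_1\sigma_2)^3=\sigma_2\sigma_1^2\sigma_2\sigma_1^2
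\]
is central. Also $he_i=e_i$, because a turned-back arc can be pulled out of a
full twist. Define
\[
\psi(X)=\langle hX\rangle-\langle h^{-1}X\rangle\qquad(X\in\mathcal A_3).
\]
Then $\psi(XY)=\psi(YX)$ and $\psi(Xe_iY)=0$. Define $s_n$ for $n\in\mathbb Z$
by $s_0=0$, $s_1=1$ and $s_{n+1}+s_{n-1}=xs_n$. Write
$t_n=Q_{T(2,n)}$, so that $t_0=\mu$, $t_1=1$ and $t_{n+1}+t_{n-1}=x(t_n+1)$.

The next lemma can also be read off from the formula for the $Q$-polynomial of
a closed $3$-braid due to Murakami \cite{Mu} and Kanenobu \cite{Ka}. The idea
of inserting two full twists into a braid of exponent sum $\pm6$ without
changing a polynomial invariant goes back to Birman \cite{Bi}.

\begin{lemm}\label{psi}
If $\beta$ is a $3$-braid with exponent sum $w$, then $\psi(\beta)=s_w\Psi$,
where
\[
\Psi=2x^{-1}(x^2-1)(x^2-4)(x^2+x-1).
\]
\end{lemm}

\begin{proof}
We first show that $\psi(\beta)=s_w\psi(\sigma_1)$. Both sides are class
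functions that respect the relation $\sigma_i+\sigma_i^{-1}=x$. So both are
traces on the Hecke algebra defined by this relation, which is spanned by
\[
1,\quad \sigma_1,\quad \sigma_2,\quad \sigma_1\sigma_2,\quad
\sigma_2\sigma_1,\quad \sigma_1\sigma_2\sigma_1 .
\]
The last of these is conjugate to
$\sigma_1^2\sigma_2=x\sigma_1\sigma_2-\sigma_2$, and
$\sigma_1\sigma_2=x\sigma_1-\sigma_1\sigma_2^{-1}$. Hence a trace is determined
by its values on $1$, $\sigma_1$ and $\sigma_1\sigma_2^{-1}$. The two sides
agree on $\sigma_1$. Each of the other two braids $\beta$ has exponent sum $0$
and is conjugate to its mirror image. So the closures of $h\beta$ and
$h^{-1}\beta$ are mirror images, and both sides vanish on $\beta$.

To compute $\psi(\sigma_1)$, put $y_n=\langle h\sigma_1^n\rangle$. By mirror
symmetry, $\psi(\sigma_1)=y_1-y_{-1}$. Since $h\sigma_1^ne_1=e_1$ closes to the
two-component unlink, we have $y_{n+1}+y_{n-1}=x(y_n+\mu)$. The braid
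$h\sigma_1^{-2}$ is conjugate to $\sigma_1^2\sigma_2^2$. The braid
$h\sigma_1^{-1}$ is conjugate to
$\sigma_1^2\sigma_2\sigma_1\sigma_2=\sigma_1^3\sigma_2\sigma_1$, and so to
$\sigma_1^4\sigma_2$. Therefore
\begin{align*}
y_{-2}&=t_2^2=(2x+1-2x^{-1})^2,\\
y_{-1}&=t_4=2x^3+2x^2-4x-1+2x^{-1},\\
y_0&=2x^4+2x^3-8x^2-6x+11+4x^{-1}-4x^{-2},\\
y_1-y_{-1}&=2x^5+2x^4-12x^3-10x^2+18x+8-8x^{-1}=\Psi .\qedhere
\end{align*}
\end{proof}

As a check, taking $\beta=\sigma_1\sigma_2$ gives the known value
\[
Q_{T(3,4)}=t_3+x\Psi=2x^6+2x^5-12x^4-10x^3+20x^2+10x-11 .
\]

\begin{lemm}\label{S}
For every $k\ge1$ there is a $2$-string tangle $S$ whose braid closure is the
unknot and such that $S=a+be$ in $\mathcal A_2$, with $\deg a=8k$.
\end{lemm}

\begin{proof}
Put
\[
U=r(\sigma^2)\,r(\sigma^{-3}),\qquad W=r(U),\qquad V=(W\overline W)^k,\qquad
S=r(V).
\]
The braid closure of $U$ is the pretzel link $P(2,-3)$, which is the unknot. A
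quarter-turn exchanges the braid and plat closures, so the plat closure of $W$
is the unknot. The plat closure of a product of $2$-string tangles is the
connected sum of their plat closures. Hence the plat closure of $V$, which is
the braid closure of $S$, is the unknot. In particular $B(W)=B(V)=1$.

By multiplicativity and \eqref{rational},
\[
F(U)=t_2^2t_3^2-\lambda^{-1}(t_2^2-\mu^2)(t_3^2-\mu^2).
\]
This has degree $7$, since $\deg t_2=1$, $\deg t_3=2$ and $\deg\lambda=-1$. Now
$\lambda E(W)=1-F(W)=1-F(U)$, so $\deg E(W)=8$.

In $W\overline W$, the coefficient of $u$ is $0$ and the coefficient of $1$ is
$E(W)$. Hence $V=E(W)^k+ae$ for some $a\in\mathbb Q[x^{\pm1}]$. The equation
$B(V)=1$ reads $\mu a=1-E(W)^k$, so $\deg a=8k$. Finally $S=a+E(W)^ke$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{counter}}]
Place the tangle $S$ of Lemma \ref{S} on strands $2$ and $3$, so that
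$S=a+be_2$ in $\mathcal A_3$. Let $K_n$ be the closure of $h^{-2}\sigma_1^nS$.
The closure of $\sigma_1^nS$ is the connected sum of $T(2,n)$ with the braid
closure of $S$, so it is $T(2,n)$. Since $\psi$ vanishes on multiples of $e_2$,
Lemma \ref{psi} gives
\[
Q_{K_n}=\langle\sigma_1^nS\rangle-\psi(h^{-1}\sigma_1^nS)
=t_n-a\,\psi(h^{-1}\sigma_1^n)=t_n-a\,s_{n-6}\Psi .
\]

Take $L=K_7$, and let $c$ be a crossing of $\sigma_1^7$. One smoothing is
$L_0=K_6$, and $Q_{L_0}=t_6$. The other is the closure of
$h^{-2}\sigma_1^6e_1S=e_1S$. This is the braid closure of the $2$-string tangle
$S$, so $L_\infty$ is the unknot.

We have $Q_L=t_7-a\Psi$. Since $\deg t_7=6$ and $\deg\Psi=5$, it follows that
$\deg Q_L=8k+5$. Since $\Psi(2)=0$, we get $\det(L)^2=t_7(2)=49$. Likewise
$\det(L_0)^2=t_6(2)=36$. So $c$ is additive, and $L$ is a knot because its
determinant is odd.
\end{proof}

\end{document}
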